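\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathbb{M}}

\title{The rank of the combinatorial derived matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta M$ be the combinatorial derived matroid of a matroid $M$. Freij-Hollanti, Jurrius and Kuznetsova proved that its rank is at most $|M|-r(M)$, which is about $|M|/2$ for almost all matroids. We prove that the rank is in fact $3$ or $4$ for almost all matroids, and exactly $3$ for almost all sparse paving matroids. We show that every value from $3$ to $|M|-r(M)$ is attained by connected representable matroids. We also show that if $M$ is connected, then $\delta M$ is round, that is, it has no vertical separation of any order.
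\end{abstract}

\section{Introduction}

Let $M$ be a matroid with set of circuits $\C$. Rota and Crapo asked for a matroid on $\C$ that records the dependencies among the dependencies of $M$. For a represented matroid, the circuit vectors provide one~\cite{OW}. Freij-Hollanti, Jurrius and Kuznetsova~\cite{FJK} gave a construction that needs no representation. They proved that their \emph{combinatorial derived matroid} $\delta M$ is connected when $M$ is, and that
\begin{equation}\label{eq:FJK}
r(\delta M)\le |M|-r(M).
\end{equation}
They left open whether equality always holds. It does for several classes of matroids, but Knutsen~\cite{Knutsen} showed that it fails for the V\'amos matroid, where the two sides are $3$ and $4$.

We show that for almost all matroids the right-hand side of \eqref{eq:FJK} can be replaced by a constant. Almost all matroids satisfy
\[
3\le r(\delta M)\le 4,
\]
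and almost all sparse paving matroids satisfy $r(\delta M)=3$ (Theorem~\ref{thm:almost}). If almost all matroids are sparse paving, as conjectured in~\cite{MNWW}, then the rank is $3$ for almost all matroids. Without that conjecture we do not exclude the value $4$. We also determine the whole range of the rank: for connected matroids with $|M|-r(M)=c$, the values of $r(\delta M)$ are exactly the integers from $\min\{3,c\}$ to $c$ (Theorem~\ref{thm:range}).

Sections~\ref{sec:prelim} and~\ref{sec:earlier} contain background and earlier work. In Section~\ref{sec:small} we study small dependent sets of $\delta M$ and find a configuration that forces the rank to drop. Section~\ref{sec:examples} gives examples of every possible rank. In Section~\ref{sec:conn} we strengthen connectedness to roundness. Section~\ref{sec:rank} treats almost all matroids, and Section~\ref{sec:further} lists open questions.

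\section{Preliminaries on matroids}\label{sec:prelim}

We follow~\cite{Oxley}, and write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$. Let $M$ be a matroid of rank $r$ on a set $E$ of size $m$. The \emph{nullity} of $S\subseteq E$ is $n(S)=|S|-r(S)$, and $n(M)=n(E)$. If $T$ is a union of circuits and $S\subsetneq T$, then $n(S)<n(T)$. We write $\C(S)$ for the set of circuits contained in $S$, and $\supp A$ for the union of a family $A\subseteq\C$.

The \emph{distance} between $r$-sets $X$ and $Y$ is $|X\setminus Y|$. Sets at distance one are \emph{neighbours}, and $\Gamma(X)$ is the set of neighbours of $X$. This defines the Johnson graph. Let $s(m,r)$ be its number of stable sets. Colouring an $r$-subset of $\{1,\dots,m\}$ by its sum modulo $m$ gives a proper colouring with $m$ colours~\cite{GS}.

We call the circuit-hyperplanes of $M$ \emph{blocks}. For $0<r<m$ they are the non-bases (dependent $r$-sets) all of whose neighbours are bases. Let $W(M)$ be the set of blocks and $U(M)$ the set of all other non-bases. The matroid is \emph{sparse paving} if $U(M)=\emptyset$. The rank $r$ sparse paving matroids on $E$ correspond to the stable sets of the Johnson graph. Declaring a block to be a basis gives a matroid, and is called \emph{relaxing} it. Conversely, a basis all of whose neighbours are bases can be turned into a block~\cite[Section~1.2]{PvdP18}.

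\emph{Almost all} members of a class have a property if the proportion that have it, among the members on $\{1,\dots,m\}$, tends to $1$ as $m\to\infty$. Throughout,
\[
N=\binom{m}{\lfloor m/2\rfloor}.
\]

\begin{theorem}[Pendavingh and van der Pol]\label{thm:PvdP}\leavevmode
\begin{enumerate}
\item[(a)] Almost all matroids satisfy $|r-m/2|\le\sqrt m$ \cite{PvdP15}.
\item[(b)] There is a class containing almost all matroids whose members on $\{1,\dots,m\}$ give rise to only $2^{O(N\log^3 m/m^2)}$ different sets $U(M)$ \cite[Theorem~1.3]{PvdP18}.
\item[(c)] Uniformly in $r$, we have $\log_2 s(m,r)\le\frac2m\binom mr+o(N/m)$ \cite[Section~2.4]{PvdP18}.
\end{enumerate}
\end{theorem}

The colouring above gives $\log_2s(m,\lfloor m/2\rfloor)\ge N/m$. If $|r-m/2|>\sqrt m$, then $\binom mr\le(e^{-2}+o(1))N$. So (c) implies that (a) also holds for almost all sparse paving matroids.

\section{Earlier work on derived matroids}\label{sec:earlier}

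\subsection{Oxley and Wang}

Given a representation of $M$, the linear dependencies among its columns form a vector space. Those supported in $S$ form a subspace $V(S)$ of dimension $n(S)$. Each circuit $C$ thus determines a \emph{circuit vector} spanning $V(C)$. These vectors represent the derived matroid $\delta_{OW}$ of~\cite{OW}, which has rank $n(M)$.

\subsection{Freij-Hollanti, Jurrius and Kuznetsova}

We use the definition of $\delta M$ by dependent sets~\cite[Section~4]{FJK}. Put
\[
\A_0=\{A\subseteq\C:|A|>n(\supp A)\}.
\]
For $i\ge0$, an \emph{elimination} in $\A_i$ produces the set
\begin{equation}\label{eq:elim}
A=(A_1\cup A_2)-C,\quad\text{where } A_1,A_2\in\A_i,\ \ A_1\cap A_2\notin\A_i,\ \ C\in A_1\cap A_2 .
\end{equation}
The family $\A_{i+1}$ is the upward closure of $\A_i$ together with all such sets. Then $\bigcup_i\A_i$ is the family of dependent sets of a simple matroid $\delta M$ on $\C$. In \eqref{eq:elim} neither of $A_1,A_2$ contains the other, so
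\begin{equation}\label{eq:sizes}
|A_1|,|A_2|\le|A|\quad\text{and}\quad|A_1\cap A_2|<|A|.
\end{equation}

\subsection{Knutsen, Raz and Shin}

Besides treating the V\'amos matroid, Knutsen~\cite{Knutsen} proved equality in \eqref{eq:FJK} for a large class of matroids. Raz~\cite{Raz} proved it for uniform matroids and for matroids of nullity three. Shin~\cite{Shin} studied a related construction and its dual version, and showed that the latter has rank $3$ for rank-four matroids with a V\'amos restriction. These drops in rank go back to Cheung's proof that the V\'amos matroid has no adjoint~\cite{Cheung}.

\subsection{Walsh and Bernstein}

The following is due to Walsh~\cite[Section~3]{Walsh}, with the hypothesis simplified by Bernstein and Walsh~\cite[Proposition~8]{BW}.

\begin{theorem}\label{thm:lift}
Let $D$ be a matroid on $\C$. Suppose that whenever $n(C_1\cup C_2)=2$, every circuit of $M$ contained in $C_1\cup C_2$ lies in $\cl_D\{C_1,C_2\}$. Then for every $S\subseteq E$, the fundamental circuits of $M|S$ with respect to any basis of $M|S$ span $\C(S)$ in $D$. Moreover, $S\mapsto r(S)+r_D(\C(S))$ is the rank function of a matroid on $E$.
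\end{theorem}

\section{Small dependent sets of the combinatorial derived matroid}\label{sec:small}

\begin{lemma}\label{lem:triangle}
Three distinct circuits of $M$ form a triangle of $\delta M$ if and only if their union has nullity two.
\end{lemma}

\begin{proof}
We show by induction that every $3$-set in $\A_i$ lies in $\A_0$. As $\delta M$ is simple, a $3$-set $A\in\A_{i+1}\setminus\A_i$ comes from an elimination. By \eqref{eq:sizes}, the sets $A_1$ and $A_2$ are $3$-sets with two common members. Their supports have nullity two, so both equal the union of these two members. Hence $n(\supp A)=2$.
\end{proof}

So Theorem~\ref{thm:lift} applies to $\delta M$. Let $\rho(S)$ be the rank of $\C(S)$ in $\delta M$, and let $M^+$ be the matroid on $E$ with rank function $r^+(S)=r(S)+\rho(S)$. Then
\[
r(M^+)=r(M)+r(\delta M).
\]

\begin{corollary}\label{cor:three}
For all $S\subseteq E$ we have $\min\{3,n(S)\}\le\rho(S)\le n(S)$. In particular, sets of nullity at most three in $M$ are independent in $M^+$.
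\end{corollary}

\begin{proof}
The $n(S)$ fundamental circuits for a basis of $M|S$ span $\C(S)$. Any three of them have a union of nullity three, and so are independent in $\delta M$.
\end{proof}

The next lemma is our source of larger independent sets.

\begin{lemma}\label{lem:compare}
Fix a representation of $M$. Every member of $\A_1$ is dependent in $\delta_{OW}$. If all circuits of $\delta_{OW}$ of size less than $k$ lie in $\A_1$, then every dependent set of $\delta M$ of size at most $k$ is dependent in $\delta_{OW}$.
\end{lemma}

\begin{proof}
Members of $\A_0$ are dependent in $\delta_{OW}$ by a dimension count. Consider an elimination in $\A_0$, and put $V_j=V(\supp A_j)$. Then $\dim V_j\le|A_j|-1$. Since $A_1\cap A_2\notin\A_0$, we also have $\dim(V_1\cap V_2)\ge|A_1\cap A_2|$. So $\dim(V_1+V_2)\le|A_1\cup A_2|-2<|A|$, which proves the first claim.

For the second, consider an elimination in $\A_i$ with $i\ge1$ and $|A|\le k$. By \eqref{eq:sizes} and induction, $A_1$ and $A_2$ are dependent in $\delta_{OW}$. Their intersection has fewer than $k$ elements and is not in $\A_1$, so it is independent in $\delta_{OW}$. By submodularity, $A$ is dependent in $\delta_{OW}$.
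\end{proof}

We now describe the configuration that makes the rank drop. As in the case of the V\'amos matroid, two planes are forced to coincide because they share three non-collinear points.

\begin{definition}
An $(r+2)$-subset of $E$ is \emph{open} if it contains a circuit of size $r+1$. A \emph{good triple} is an ordered triple $(Z_1,Z_2,Z_3)$ of distinct blocks that contain a common $(r-2)$-set $K$ and for which $Z_1\cup Z_2$ is open.
\end{definition}

\begin{lemma}\label{lem:collapse}
The union $S$ of a good triple has $r+4$ elements and is a circuit of $M^+$.
\end{lemma}

\begin{proof}
No two blocks are neighbours, so the pairs $P_i=Z_i\setminus K$ are disjoint. Hence $|S|=r+4$, $n(S)=4$ and $n(Z_i\cup Z_j)=2$ for $i\ne j$. Let $(Z_1\cup Z_2)-x$ be a circuit. Then $x\in K$. Let $C_{ij}$ be the unique circuit in $(Z_i\cup Z_j)-x$. Adding one element to a block creates no new circuit, so $C_{ij}\supseteq P_i\cup P_j$.

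Thus $C_{12},C_{13},C_{23}$ are distinct, and their union is $S-x$, which has nullity three. By Lemma~\ref{lem:triangle} they are independent in $\delta M$, and so they span $\C(S-x)$. By the same lemma they lie in the closure of $\{Z_1,Z_2,Z_3\}$, a flat of rank at most three. They therefore span this flat, and $Z_1\in\cl\C(S-x)$.

Extend $Z_1-x$ to a basis of $M|(S-x)$, which is also a basis of $M|S$. Its fundamental circuits in $S$ are $Z_1$ and members of $\C(S-x)$. So $\rho(S)=3$, and $S$ is dependent in $M^+$. Its proper subsets have nullity at most three in $M$, and so are independent in $M^+$.
\end{proof}

\section{Examples}\label{sec:examples}

By Corollary~\ref{cor:three}, the rank of $\delta M$ lies between $\min\{3,n(M)\}$ and $n(M)$. In this section we show that there is no other restriction.

\begin{theorem}\label{thm:range}
Let $3\le k\le c$, and let $q>c$ be a prime power. There is a connected matroid $M$, representable over $\F_q$, with $n(M)=c$ and $r(\delta M)=k$.
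\end{theorem}

Except for $k=4<c$, the examples have the following form. Let $V=\F_q^c$, and let $\Lambda$ be a spanning set of non-zero linear functionals on $V$. Let $M_\Lambda$ be the dual of the vector matroid on $\Lambda$. The map $v\mapsto(\lambda(v))_{\lambda\in\Lambda}$ identifies $V$ with the space of dependencies of a representation of $M_\Lambda$, so $n(M_\Lambda)=c$. If $\Lambda$ is not contained in a union of two proper subspaces, then $M_\Lambda$ is connected.

Call a subspace of $V$ \emph{closed} if it is the common kernel of a subset of $\Lambda$. In our examples all projective points are closed. They are then the circuits of $M_\Lambda$, and $\delta_{OW}=\PG(c-1,q)$. For a set $A$ of points, $n(\supp A)$ is the dimension of the smallest closed subspace containing $A$. We will often use that a vector space over $\F_q$ is not a union of $q$ or fewer proper subspaces.

\subsection{The extreme values}

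For $k=c$, let $\Lambda$ consist of all non-zero functionals. Every subspace is closed, so every circuit of $\delta_{OW}$ lies in $\A_0$. Lemma~\ref{lem:compare} gives $r(\delta M_\Lambda)=c$.

For $k=3<c$, fix a projective line $\ell$, and let $\Lambda$ consist of the functionals that do not vanish identically on $\ell$. Then $M_\Lambda$ is connected, and a proper subspace is closed exactly when it does not contain $\ell$. By Lemma~\ref{lem:triangle}, the line $\ell$ has rank at least three in $\delta M_\Lambda$, while every other line has rank two.

Let $\pi$ be a plane containing $\ell$. Choose a line $\ell'\ne\ell$ in $\pi$ and a point $v\in\pi\setminus(\ell\cup\ell')$. The lines joining $v$ to $\ell'$ differ from $\ell$ and cover $\pi$. So $\pi$ has rank at most three in $\delta M_\Lambda$, and is spanned there by $\ell$. The planes through $\ell$ cover all points, so $r(\delta M_\Lambda)=3$.

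\subsection{Rank four}

Let $c\ge5$. Let $M$ be the graphic matroid of a $4$-cycle whose edges are replaced by parallel classes of sizes $c-3,2,2,2$. It is connected and $n(M)=c$. Over $\mathbb{Q}$, the circuit vectors are the indicator vectors of the $4$-cycles and the vectors $e-e'$ of the parallel pairs. A dependent triple of these consists of three pairs among three parallel edges, or of a parallel pair and two $4$-cycles that differ by it. In both cases the support has nullity two. So Lemma~\ref{lem:compare} applies with $k=4$.

Let $S_0$ consist of one edge of the first class and all edges of the other classes. Then $n(S_0)=4$, so $\rho(S_0)=4$. We show that $\rho(S_0+e)=4$ for every other edge $e$. This implies that $S_0$ spans $M^+$, and hence that $r(\delta M)=4$.

The set $\C(S_0+e)$ consists of four parallel pairs $D_1,\dots,D_4$ and sixteen $4$-cycles, which we label by binary words of length four. Two words that differ only in position $i$ form a triangle with $D_i$. Put
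\[
X=\{0000,1100,0011,1111\}.
\]
Then $X\notin\A_0$. The proper subsets of $X$ are linearly independent, and its linear span contains no further circuit vector. Suppose that $X$ is dependent in $\delta M$. It is then minimally dependent, so it comes from an elimination \eqref{eq:elim}. By \eqref{eq:sizes} and Lemma~\ref{lem:compare}, the set $A_1$ is linearly dependent while $A_1-C\subsetneq X$ is not. This puts the vector of $C$ in the span of $X$, a contradiction.

So $X$ is independent in $\delta M$. It lies in the closure of $\{0000,0011,D_1,D_2\}$ and in that of $\{0000,1100,D_3,D_4\}$. Hence $\cl X$ contains every $D_i$, and therefore all of $\C(S_0+e)$.

\subsection{The remaining values}

Let $5\le k<c$. We construct $\Lambda$ such that all circuits of $\delta_{OW}$ of size less than $k$ lie in $\A_1$, while certain circuits of size $k$ enter one step later than two of their supersets.

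Let $V_0\subset V$ have dimension $k-1$, and let the points $u_0,\dots,u_{c-k}$ span a complement. On a normal rational curve in $V_0$, choose a set of $c-1$ points
\[
\Pi=J\cup\{p_0,\dots,p_{c-k}\},\qquad|J|=k-2 .
\]
Any $k-1$ of them are independent. Fix $x_0\in J$. Give $x_0$ weight $2$ if $k$ is even and weight $1$ if $k$ is odd, and give all other points of $\Pi$ weight $1$. A subset of $\Pi$ is \emph{heavy} if its weight exceeds $k/2$, and \emph{light} otherwise.

Choose $J'\subset J$ with $x_0\in J'$ and $|J'|=\lceil k/2\rceil-1$, and put $Y_i=J'+p_i$. Each $Y_i$ is a minimal heavy set of size at most $k-2$. Let $\Lambda$ consist of the non-zero functionals $\lambda$ whose zero set in $\Pi$ is light, together with those for which, for some $i$, this zero set is $Y_i$ and $\lambda(u_i)=0$.

Given a subspace $V'$ and a point $v\notin V'$, some functional vanishes on $V'$ but not at $v$ or at any point of $\Pi\setminus V'$. This is because only $c$ proper subspaces have to be avoided. Consequently:
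\begin{enumerate}
\item[(i)] $V'$ is closed if $V'\cap\Pi$ is light. This covers all subspaces of dimension less than $k/2$, and those of dimension $k/2$ that avoid $x_0$.
\item[(ii)] The span of $Y_i+u_i$ is closed for every $i$.
\end{enumerate}
In particular $\Lambda$ spans, and all points and lines are closed. Avoiding $c+1$ proper subspaces shows in the same way that $M_\Lambda$ is connected.

\emph{The lower bound.} Let $X$ be a circuit of $\delta_{OW}$ with $|X|<k$. If $|X|=3$, then $X\in\A_0$. Otherwise, split $X$ into parts $X',X''$ with $|X'|=\lceil|X|/2\rceil$. Their spans meet in a point $p\notin X$. If both spans are closed, then $X'+p$ and $X''+p$ lie in $\A_0$, and eliminating $p$ gives $X\in\A_1$.

By (i), both spans are closed unless $|X'|=k/2$ and $X'$ spans $x_0$. This case can be avoided. Scale the vectors of $X$ to sum to zero, and write $x_0=\sum_{x\in X}\mu_xx$. The coefficients are not all equal. If $X''$ contains two points with different coefficients, then $X'$ does not span $x_0$. So $X\in\A_1$ in all cases. By Lemma~\ref{lem:compare}, every linearly independent $k$-set is independent in $\delta M_\Lambda$.

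\emph{The upper bound.} Fix $j\ge1$, and consider the circuit $X=J+p_0+p_j$ of $\delta_{OW}$. Let $i\in\{0,j\}$, and let $p$ be the point where the spans of $Y_i$ and $X\setminus Y_i$ meet. By (ii) and (i), the sets $Y_i+u_i+p$ and $(X\setminus Y_i)+p$ lie in $\A_0$. Eliminating $p$ gives
\[
X+u_0\in\A_1\quad\text{and}\quad X+u_j\in\A_1 .
\]

We claim that $X\notin\A_1$. Let $Y\subseteq X$ be heavy. If a member of $\Lambda$ vanishes on $Y$, then $Y=Y_i$ for some $i$, and every such member vanishes at $u_i$. So the smallest closed subspace containing $Y$ is $V$ or contains $Y_i+u_i$. In both cases its dimension exceeds $|Y|$. Hence $\A_0$ contains neither $Y$ nor any set $Y+p$ with $p$ a point. In particular $X\notin\A_0$. Of any two sets that cover $X$, one is heavy, so $X$ is not produced by an elimination in $\A_0$. No proper subset of $X$ lies in $\A_1$, by Lemma~\ref{lem:compare}. This proves the claim.

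We may therefore eliminate $p_j$ from $X+u_0$ and $X+u_j$, and obtain $J+p_0+u_0+u_j\in\A_2$. The $k$-set $J+p_0+u_0$ is independent in $\delta M_\Lambda$, so its closure contains every $u_j$. Since all lines are closed, the flats of $\delta M_\Lambda$ are subspaces of $V$. Hence this closure is everything, and $r(\delta M_\Lambda)=k$. This completes the proof of Theorem~\ref{thm:range}. \qed

\section{Connectedness}\label{sec:conn}

A matroid is \emph{round} if its ground set is not the union of two proper flats. Equivalently, it has no vertical separation of any order. A simple round matroid is $3$-connected.

\begin{theorem}\label{thm:round}
If $M$ is connected, then $\delta M$ is round.
\end{theorem}

\begin{proof}
Suppose that $\C=F_1\cup F_2$ with proper flats $F_1,F_2$ of $\delta M$. Every triangle has two members in some $F_i$, and so lies in that $F_i$.

The fundamental circuits for a basis $B$ span $\delta M$, so one of them lies outside $F_2$ and one lies outside $F_1$. As in~\cite[Section~6]{FJK}, connectedness of $M$ lets us join them by a sequence $C_1,\dots,C_t$ of fundamental circuits for $B$ in which consecutive members intersect~\cite[Proposition~4.3.2]{Oxley}. Choose $B$ and such a sequence with $C_1\notin F_2$, $C_t\notin F_1$ and $t$ minimal. Then $t\ge2$, we have $C_2\in F_2$, and $C_1$ is disjoint from $C_3,\dots,C_t$.

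Take $b\in C_1\cap C_2$. As $n(C_1\cup C_2)=2$, the circuit $C'\subseteq(C_1\cup C_2)-b$ contains $C_2\setminus C_1$, and $\{C_1,C_2,C'\}$ is a triangle. This triangle is not in $F_2$. So it lies in $F_1$, which gives $t\ge3$, and moreover $C'\notin F_2$. The circuit $C'$ meets $C_3$. Let $e$ be the element of $C_2\setminus B$. Then $C',C_3,\dots,C_t$ are fundamental circuits for the basis $B-b+e$, contradicting the minimality of $t$.
\end{proof}

\section{The rank for almost all matroids}\label{sec:rank}

In this section $\MM$ is either the class of all matroids or the class of sparse paving matroids.

\begin{theorem}\label{thm:almost}
There is a constant $\kappa>0$ such that almost all $M\in\MM$ have the following two properties.
\begin{enumerate}
\item[(a)] $3\le r(\delta M)\le4$.
\item[(b)] If $|U(M)|\le\kappa N/m^2$, then $r(\delta M)=3$.
\end{enumerate}
In particular, $r(\delta M)=3$ for almost all sparse paving matroids.
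\end{theorem}

We first show that good triples are abundant. A double count in $M^+$ then gives (a). For (b), we show that moving one block makes the rank collapse to three, and that there are many more ways to make such a move than to undo it.

From now on $m$ is large and $|r-m/2|\le\sqrt m$, as we may assume by Section~\ref{sec:prelim}. Thus $\binom{m-i}{r-j}=\Theta(N)$ for bounded $i$ and $j$.

Since $W(M)$ is stable, at most $m$ blocks contain a given $(r-2)$-set, lie in a given $(r+2)$-set, or are neighbours of a given $r$-set. Also, an $(r+4)$-set contains $O(m^3)$ blocks. A good triple containing a block $Z$ is determined, up to order, by a set $K\subset Z$ and two blocks containing $K$. If its union $S$ is prescribed, it is determined up to order by a pair $P\subset S\setminus Z$ and a second block in $Z\cup P$. Hence:
\begin{enumerate}
\item[(G1)] a block lies in $O(m^4)$ good triples, and in $O(m)$ good triples with a given union;
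\item[(G2)] an $(r+4)$-set is the union of $O(m^4)$ good triples.
\end{enumerate}

\subsection{Containers}

The next lemma is the method of Kleitman and Winston~\cite{KW}, used for Johnson graphs in~\cite{BPvdP,PvdP15}. We include the proof because we need a smaller degree bound.

\begin{lemma}\label{lem:container}
To each stable set $W$ of the Johnson graph one can assign sets $\Phi=\Phi(W)$ and $\Psi=\Psi(W)$, with $\Phi\subseteq W\subseteq\Phi\cup\Psi$, such that:
\begin{enumerate}
\item[(a)] $|\Phi|=O(N/m^{3/2})$ and $|\Psi|=O(N/m)$;
\item[(b)] each member of $\Psi$ has at most $\sqrt m$ neighbours in $\Psi$;
\item[(c)] every $W'$ with $\Phi\subseteq W'\subseteq W$ is assigned the same pair $(\Phi,\Psi)$.
\end{enumerate}
In particular, only $2^{o(N/m)}$ different pairs occur.
\end{lemma}

\begin{proof}
Fix an order on the $r$-sets. Start with $\Phi$ empty and $\Psi$ the set of all $r$-sets. While the graph induced on $\Psi$ has maximum degree greater than $\sqrt m$, remove its first vertex $X$ of maximum degree. If $X\in W$, also add $X$ to $\Phi$ and remove $\Gamma(X)$ from $\Psi$. The inclusions, (b) and (c) are immediate.

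Let $a_I$ members of $\Psi$ contain the $(r-1)$-set $I$. The sum of the degrees in $\Psi$ is $\sum_Ia_I(a_I-1)\ge(r|\Psi|)^2/N-r|\Psi|$. So as long as $|\Psi|\ge10N/m$, the average degree is at least $m^2|\Psi|/(10N)\ge m$. During this phase the process continues, and each addition to $\Phi$ shrinks $\Psi$ by a factor $1-m^2/(10N)$ or less. There are thus $O(N\log m/m^2)$ such additions. Each later addition removes more than $\sqrt m$ of the fewer than $10N/m$ remaining vertices. This proves (a). Finally, $\Phi$ determines $\Psi$ by (c), and there are $2^{O(N\log m/m^{3/2})}$ choices for $\Phi$.
\end{proof}

\subsection{Good triples are abundant}

In this subsection, implied constants may depend on $t$.

\begin{lemma}\label{lem:blocks}
For every $t\ge0$ there is $\eta>0$ such that almost all $M\in\MM$ have the following property. For all $Y'\subseteq Y\subseteq E$ with $|Y|\le t$, at least $\eta N/m$ blocks $Z$ satisfy $Z\cap Y=Y'$.
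\end{lemma}

\begin{proof}
Fix $r$, $Y$ and $Y'$, and let $R$ be the family of $r$-sets $Z$ with $Z\cap Y=Y'$. Then $|R|=\Omega(N)$. Fix a pair $(\Phi,\Psi)$ from Lemma~\ref{lem:container}, and put $H=\Phi\cup\Psi$. An $r$-set outside $R$ has at most $m$ neighbours in $R$, since the exchange must involve a prescribed element of $Y$. As $m|H|=O(N)$, there is a constant $d$ such that at least half of the members of $R$ have at most $d$ neighbours in $H\setminus R$. The colouring of Section~\ref{sec:prelim} gives a stable set $G$ of $\Omega(N/m)$ such members. Put $\tau=\lfloor2^{-d-1}|G|\rfloor=\Omega(N/m)$.

Fix $W_0\subseteq H\cap R$, and let $\mathcal W$ be the family of stable sets $W\subseteq H$ with $W\cap R=W_0$. Given $W\in\mathcal W$ and a $\tau$-subset $G'\subseteq G$, delete from $W$ the members of $R$ and all neighbours of members of $G'$, and then add $G'$. The result is stable and meets $R$ exactly in $G'$. It therefore arises from at most $2^{d\tau}$ pairs $(W,G')$. Since $\binom{|G|}{\tau}\ge2^{(d+1)\tau}$, we obtain
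\[
|\mathcal W|\le2^{-\tau}s(m,r).
\]

For small enough $\eta$, the set $H$ has at most $2^{\tau/2}$ subsets $W_0$ of size less than $\eta N/m$. Summing over $W_0$ and $(\Phi,\Psi)$, we find that at most $2^{-\Omega(N/m)}s(m,r)$ stable sets have fewer than $\eta N/m$ members in $R$.

A matroid is determined by $r$, $U(M)$ and $W(M)$. By Theorem~\ref{thm:PvdP}(b), we need only consider $2^{o(N/m)}$ sets $U(M)$. There are polynomially many choices of $r,Y,Y'$, and $\MM$ has at least $s(m,r)$ members on $E$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:open}
In almost all $M\in\MM$, at most $N/m^{1/4}$ of the $(r+2)$-sets that contain $\sqrt m$ or more blocks fail to be open.
\end{lemma}

\begin{proof}
Fix $r$ and an $(r+2)$-set $L$. Suppose that $L$ is not open in $M$, and relax a block $L-x-x'$. In the new matroid, which is again in $\MM$, the circuits of size $r+1$ in $L$ are exactly $L-x$ and $L-x'$. So the new matroid determines both $M$ and the block. Hence the members of $\MM$ of rank $r$ in which $L$ is not open and contains at least $\sqrt m$ blocks form a proportion at most $1/\sqrt m$. The average number of such sets $L$ is thus at most $N/\sqrt m$, and Markov's inequality applies.
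\end{proof}

\begin{proposition}\label{prop:triples}
For every $t\ge0$ there is $\alpha_t>0$ such that almost all $M\in\MM$ have the following property.
\begin{enumerate}
\item[$(P_t)$] For all $Y'\subseteq Y\subseteq E$ with $|Y|\le t$, at least $\alpha_tm^3N$ good triples have a union $S$ with $S\cap Y=Y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ satisfy the conclusions of Lemmas~\ref{lem:blocks} and~\ref{lem:open}, and let $\mathcal Z$ be the family of blocks $Z$ with $Z\cap Y=Y'$. There are $|\mathcal Z|\binom{m-r}2=\Omega(mN)$ incidences between members of $\mathcal Z$ and $(r+2)$-sets. Each $(r+2)$-set takes part in at most $m$ of them. So $\Omega(N)$ such sets contain $\Omega(m)$ members of $\mathcal Z$ each, and all but $o(N)$ of these are open.

This gives $\Omega(m^2N)$ ordered pairs in $\mathcal Z$ whose union is an open $(r+2)$-set. Let $g(K)$ of these pairs have intersection $K$. Then at least $\sqrt{g(K)}$ members of $\mathcal Z$ contain $K$. There are at most $N$ sets $K$, so by convexity the number of good triples in $\mathcal Z$ is at least
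\[
\sum_Kg(K)\bigl(\sqrt{g(K)}-2\bigr)=\Omega(m^3N).\qedhere
\]
\end{proof}

\subsection{Rank at most four}

Let $h$ be a constant that is sufficiently large in terms of $\alpha_0$. Call $M$ \emph{typical} if $|r-m/2|\le\sqrt m$ and both $(P_0)$ and $(P_h)$ hold. Almost all members of $\MM$ are typical. A circuit cannot have exactly one element outside a flat. So Lemma~\ref{lem:collapse} and $(P_h)$, with $|Y'|=1$, show that for typical $M$,
\begin{equation}\label{eq:absorb}
\text{every proper flat of $M^+$ omits more than $h$ elements of $E$.}
\end{equation}

Call an $(r+4)$-set \emph{rich} if it is the union of at least $m^{5/2}$ good triples. For an $(r+5)$-set $T$, put
\[
\gamma(T)=T\cup\{y\in E: y\in S\subseteq T+y\text{ for some rich set }S\}.
\]
Rich sets are circuits of $M^+$, so $\gamma(T)$ lies in the closure of $T$ in $M^+$. Call $T$ \emph{expanding} if it contains a rich set and $|E\setminus\gamma(T)|\le h$.

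\begin{lemma}\label{lem:expanding}
Let $M$ be typical with $r(\delta M)\ge4$. There are at least $\alpha_0m^4N/40$ choices of a good triple, with union $S$, and an element $a\notin S$, such that $S$ is rich and $S+a$ is expanding.
\end{lemma}

\begin{proof}
The implied constants in this proof are absolute. Let $\mathcal Z$ be the family of blocks $Z$ that lie in some flat $F_Z$ of $M^+$ with rank $r+3$ and $|E\setminus F_Z|<m/10$. Such a flat is proper, since $r(M^+)\ge r+4$. By \eqref{eq:absorb}, each $Z\in\mathcal Z$ thus gives $\Omega(hm)$ sets
\[
L=Z+a+u,\qquad a\in F_Z\setminus Z,\quad u\notin F_Z .
\]

Suppose that the same $L$ arises as $Z'+a'+u'$ from another block $Z'\in\mathcal Z$. The pairs $L\setminus Z$ and $L\setminus Z'$ are disjoint, so $u'\in Z$. Then $L-u-u'=Z-u'+a$ is a basis of $M$, and it lies in $F_Z\cap F_{Z'}$. This intersection has more than $4m/5\ge r+3$ elements, so its rank in $M^+$ is at least $r+3$ by Corollary~\ref{cor:three}. Hence $F_Z=F_{Z'}$, which contradicts $u'\in Z\setminus F_{Z'}$. As there are at most $N$ sets $L$, we conclude that $|\mathcal Z|=O(N/(hm))$.

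By (G1), only $O(m^3N/h)$ good triples involve a member of $\mathcal Z$. At most $m^{5/2}N$ good triples have a union that is not rich. Since $h$ is large, at least $\alpha_0m^3N/2$ good triples remain. For each of them, the closure of the union $S$ in $M^+$ has rank $r+3$, and so omits at least $m/10$ elements $a$. This gives at least $\alpha_0m^4N/20$ choices of a triple and an element $a$. For each choice, $S$ is the only circuit of $M^+$ in $T=S+a$. So by (G2), each $T$ arises from $O(m^4)$ choices.

It remains to discard the sets $T$ that are not expanding. Count the pairs $(T,y)$ in which $T$ contains a rich set and $y\notin\gamma(T)$. The $(r+6)$-set $T+y$ contains a rich set, and $y$ lies outside every rich set that it contains. So $T+y$ leaves at most two possibilities for $y$, and there are at most $2N$ pairs. Hence at most $2N/h$ sets $T$ contain a rich set without being expanding. They account for $O(m^4N/h)$ choices, which is less than half of the total when $h$ is large.
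\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}(a)]
Let $M$ be typical. Corollary~\ref{cor:three} gives $r(\delta M)\ge3$. If $r(\delta M)\ge4$, then Lemma~\ref{lem:expanding} gives an expanding set $T$. By \eqref{eq:absorb}, it spans $M^+$. It has $r+5$ elements and contains a circuit of $M^+$, so $r(M^+)\le r+4$. Hence $r(\delta M)\le4$.
\end{proof}

\subsection{Rank three}

\begin{proof}[Proof of Theorem~\ref{thm:almost}(b)]
Let $\MM_r$ be the set of members of $\MM$ of rank $r$ on $E$. Let $\mathcal B\subseteq\MM_r$ consist of the typical $M$ with $r(\delta M)\ge4$ and $|U(M)|\le\kappa N/m^2$. It suffices to prove that, for a suitable $\kappa$ and uniformly in $r$,
\begin{equation}\label{eq:goal}
|\mathcal B|\le2^{-m/2+o(m)}|\MM_r| .
\end{equation}

\emph{Step 1: the modification.} Let $M\in\mathcal B$. Take a good triple $(Z_1,Z_2,Z_3)$ and an element $a$ as in Lemma~\ref{lem:expanding}. Write $Z_3=K+p+p'$, where $K=Z_1\cap Z_2$, and call
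\[
X=K+p+a
\]
a \emph{site} of $M$. It is a neighbour of $Z_3$, and hence a basis. A given $X$ arises from $O(m^4)$ choices: there are $O(m^2)$ possibilities for $K$ and $a$, at most $m^2$ for $Z_1$ and $Z_2$, and $Z_3$ is the only block containing $X-a$. So $M$ has at least $\kappa'N$ sites, for a constant $\kappa'>0$. We set $\kappa=\kappa'$.

Let $(\Phi,\Psi)$ be the pair assigned to $W(M)$ by Lemma~\ref{lem:container}. Call a site $X$ \emph{admissible} if
\[
U(M)\cap\Gamma(X)=\emptyset,\qquad|\Phi\cap\Gamma(X)|\le m^{3/4},\qquad|\Psi\cap\Gamma(X)|\le r+m^{3/4}.
\]
The first condition fails for at most $m^2|U(M)|/4\le\kappa N/4$ sets $X$. The second fails for $o(N)$ sets, because $\sum_X|\Phi\cap\Gamma(X)|\le m^2|\Phi|=O(N\sqrt m)$.

For the third, split $\Gamma(X)$ into $r$ cliques, according to which element of $X$ is removed. Then $|\Psi\cap\Gamma(X)|-r$ is at most the number of pairs of members of $\Psi$ in a common clique. There are $O(N/\sqrt m)$ pairs of neighbours in $\Psi$, and each is counted for at most $m$ sets $X$. So the third condition also fails for $o(N)$ sets. Hence $M$ has at least $\kappa N/2$ admissible sites.

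For an admissible site $X$, relax all blocks in $\Gamma(X)$ and then turn $X$ into a block. The result is a matroid $M_X\in\MM_r$ with
\[
U(M_X)=U(M),\qquad W(M_X)=(W(M)\setminus\Gamma(X))\cup\{X\}.
\]

\emph{Step 2: the modification forces rank three.} Let $X'$ be an $r$-set at distance more than $10$ from $X$. Let $M'\in\MM_r$ have the same non-bases as $M_X$ outside $\Gamma(X')\cup\{X'\}$. We claim that $r(\delta M')=3$.

Let $S=Z_1\cup Z_2\cup Z_3$ and $T=S+a$. Every $r$-subset of a set $T+y$ is within distance $6$ of $X$. So $M'$ and $M_X$ have the same good triples inside each $T+y$.

Passing from $M$ to $M_X$ destroys only $O(m^2)$ good triples with any given union $S_0$. Indeed, at most $m$ blocks are relaxed, and each lies in $O(m)$ such triples by (G1). The new block $X$ can affect the openness of at most six $(r+2)$-subsets of $S_0$, and each of these is the union of the first two blocks in at most $m^2$ such triples. Therefore every rich set of $M$ inside some $T+y$ is still a circuit of $(M')^+$. In particular $S$ is such a circuit, and the closure of $T$ in $(M')^+$ contains the set $\gamma(T)$ computed in $M$.

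The blocks $Z_1,Z_2$ are not neighbours of $X$, and $X\not\subseteq Z_1\cup Z_2$. So $(Z_1,Z_2,X)$ is a good triple of $M_X$, and hence of $M'$. Its union $T-p'$ is a second circuit of $(M')^+$ inside $T$. Thus the closure of $T$ in $(M')^+$ has rank at most $r+3$, and it omits at most $h$ elements.

Finally, \eqref{eq:absorb} also holds for $M'$. Only polynomially many good triples of $M$ fail to be good in $M'$, whereas $(P_h)$ provides exponentially many for each $Y$ and $Y'$. So $T$ spans $(M')^+$, and the claim follows.

\emph{Step 3: undoing the modification.} Fix $\widetilde M\in\MM_r$, and count the pairs $(M,X)$ with $M\in\mathcal B$, $X$ admissible for $M$, and $M_X=\widetilde M$. Let $(M,X)$ and $(M',X')$ be two such pairs. Then $M'$ agrees with $M_X$ outside $\Gamma(X')\cup\{X'\}$, and $r(\delta M')\ge4$. By Step 2, the distance between $X$ and $X'$ is at most $10$. So there are $O(m^{20})$ possibilities for $X$.

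Given $X$, we know $U(M)$ and $W(M)\setminus\Gamma(X)$. There are $2^{o(m)}$ possibilities for $\Phi\cap\Gamma(X)$. Adding this set to $W(M)\setminus\Gamma(X)$ gives a set between $\Phi$ and $W(M)$, which determines $\Psi$ by Lemma~\ref{lem:container}(c). The remaining blocks of $M$ form a subset of $\Psi\cap\Gamma(X)$, for which there are at most $2^{r+m^{3/4}}$ possibilities. Altogether, $\widetilde M$ arises from at most $2^{m/2+o(m)}$ pairs. Hence
\[
|\mathcal B|\cdot\kappa N/2\le2^{m/2+o(m)}|\MM_r| .
\]
Since $N=2^{m-o(m)}$, this is \eqref{eq:goal}.
\end{proof}

\section{Suggestions for further research}\label{sec:further}

The proofs of Theorems~\ref{thm:round} and~\ref{thm:almost} use only that $\delta M$ is simple and has the triangles described in Lemma~\ref{lem:triangle}. They therefore apply to any definition of a derived matroid with these two properties.

\begin{question}
Is $r(\delta M)=3$ for almost all matroids? By Theorem~\ref{thm:almost}(b), it would suffice to show that $|U(M)|=o(N/m^2)$ for almost all matroids. This is much weaker than the sparse paving conjecture of~\cite{MNWW}.
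\end{question}

\begin{question}
The examples of Theorem~\ref{thm:range} with $5\le k<c$ use a large field, and they depend on the order in which dependent sets are generated. Which pairs $(n(M),r(\delta M))$ occur for connected binary matroids, or for connected graphic matroids?
\end{question}

\end{document}
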